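\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}

\begin{document}
\title{Translation-like actions by $\Z$ from rays,\\ and Medvedev degrees from spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carrasco-Vargas proved that an infinite, connected, locally finite graph
carries a translation-like action by $\Z$ with steps of length at most $3$,
which can be made transitive precisely when the graph has at most two ends.
We give a short proof whose only outside ingredient is K\H{o}nig's lemma.
For a graph with one end, we take any ray, share out the other vertices
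greedily among the vertices of the ray, and fold the ray into a line.
We also reprove the two theorems of the same paper on groups with decidable
word problem. Computable actions with decidable orbit membership problem are
obtained without Stallings' theorem, and effective subshifts of every
$\Pi^0_1$ Medvedev degree are obtained by a direct coding on spheres.
\end{abstract}

\section{Introduction}

\subsection{Translation-like actions by $\Z$ on locally finite graphs}

Let $\G$ be a connected graph with path metric $d$. Following Whyte
\cite{Whyte}, we call an action $\ast$ of $\Z$ on the vertices of $\G$
\textit{translation-like} when it is free and $\sup_v d(v,v\ast n)<\infty$
for each $n$. Seward \cite{Seward} found such an action on every infinite
finitely generated group. He also showed that an infinite connected graph of
bounded degree has a transitive one exactly when it has at most two ends.
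Our main purpose is to give a simpler proof of the following sharpening, due
to Carrasco-Vargas.

\begin{theorem}[{\cite[Theorem 1.3]{CV}}]\label{thm:transitive}
For an infinite, connected, locally finite graph $\G$, the following are
equivalent:
\begin{enumerate}
\item $\G$ has one or two ends.
\item $\Z$ has a transitive translation-like action on $\G$ with
$d(v,v\ast1)\leq3$ for all vertices $v$.
\item $\Z$ has a transitive translation-like action on $\G$.
\end{enumerate}
\end{theorem}

The same argument gives the companion statement, in which the number of ends
is arbitrary.

\begin{theorem}[{\cite[Theorem 1.5]{CV}; see also \cite[Section 4]{CGR}}]
\label{thm:general}
On any infinite, connected, locally finite graph, $\Z$ has a translation-like
action with $d(v,v\ast1)\leq3$ for all vertices $v$.
\end{theorem}

Let us recall the earlier arguments. Seward thins out an infinite Eulerian
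path by means of Hall's theorem, and his constant depends on the degrees.
In \cite{CV} an orbit is grown in both directions at once, and neither
direction may block the other. This calls for a notion of bi-extensible path,
a refinement of the theorem of Sekanina and Karaganis \cite{Sek,Kar} on cubes
of finite graphs that controls where the jumps of length $3$ occur, and a
splitting argument at each extension.

The work closest to ours concerns one-way enumerations. It goes back to
Sekanina \cite{Sek} that the cube of a connected, locally finite graph with
one end has a spanning ray; see \cite{Geo} for the history. Bashwinger and
DeBonis \cite{BD} recently obtained a one-way enumeration with bounded steps
from Halin's end-faithful spanning tree \cite{Halin} and the finite cube
theorem. Such a tree is a ray with finite trees attached, and these can be
traversed one after another.

We keep the idea of traversing finite pieces in turn, and add two
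observations. First, no special ray or spanning tree is needed: a graph with
one end splits into finite connected pieces along \emph{any} ray, by a greedy
choice (Lemma \ref{lem:cells}). The same lemma handles every number of ends.
Second, folding a one-way enumeration into a two-way one doubles the
constant, but folding the ray \emph{before} inserting the pieces keeps the
constant $3$. The two halves of an orbit then never compete for vertices, and
only the easiest case of the finite cube theorem is needed. We include its
proof. Absorbing finite components and passing to a maximal family are
standard devices; compare \cite{CV,CGR}.

\subsection{Computability of translation-like actions}

An action on a finitely generated group has \textit{decidable orbit
membership problem} when one can decide, from two words in the generators,
whether they name elements of the same orbit \cite{CV}.

\begin{theorem}[{\cite[Theorem 1.7]{CV}}]\label{thm:computable}
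On an infinite finitely generated group with decidable word problem, $\Z$ has
a computable translation-like action with decidable orbit membership problem.
\end{theorem}

We divide into cases according to the number of ends, as in \cite{CV}. With
one or two ends, our construction is an algorithm once suitable computable
rays are given. (For computable rays in graphs with finitely many ends, see
also \cite{CDR}.) With more ends, \cite{CV} uses Stallings' theorem and
computes normal forms in amalgamated products and HNN extensions. We use
instead the classical nesting argument from the theory of ends, going back to
Hopf \cite{Hopf}, which gives an element $t$ with $|t^n|\geq|n|$.

\subsection{Medvedev degrees of effective subshifts}

Miller \cite{Miller} realized every $\Pi^0_1$ Medvedev degree by an effective
subshift on $\Z$. In \cite{CV} this is carried over to other groups through
Theorem \ref{thm:computable} and a construction of Jeandel \cite{Jeandel}.

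\begin{theorem}[{\cite[Theorem 1.8]{CV}}]\label{thm:medvedev}
On an infinite finitely generated group with decidable word problem, the
Medvedev degrees of nonempty effective subshifts are exactly the $\Pi^0_1$
degrees.
\end{theorem}

Our proof uses neither Miller's theorem nor translation-like actions. We
write a Toeplitz sequence on the spheres of the group, together with the
radius modulo $3$. Both ingredients are familiar. See \cite{BS,Barbieri} for
Toeplitz codings, \cite{Cohen} for recording a Lipschitz function by its
increments, and \cite{Doucha} for a related coding of effectively closed sets
on groups.

\subsection*{Paper structure}

Section \ref{sec:prelim} sets up the terminology. Theorems
\ref{thm:transitive} and \ref{thm:general} are proved in Section
\ref{sec:actions}, and Theorem \ref{thm:computable} in Section
\ref{sec:computable}. Section \ref{sec:medvedev}, which does not depend on
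these two sections, proves Theorem \ref{thm:medvedev}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph theory}

Throughout, $\G$ is an infinite, connected, locally finite graph. Its vertex
set $V$ is countable, and we fix an enumeration of it. We identify a set of
vertices with the subgraph it induces, but $d$ always denotes distance in
$\G$.

A \textit{$k$-path} is a sequence of distinct vertices, indexed by an
interval of $\Z$, in which consecutive terms are at distance at most $k$.
A \textit{path} is a $1$-path. Paths indexed by $\N$ and by $\Z$ are called
\textit{rays} and \textit{double rays}. K\H{o}nig's lemma says that every
infinite connected subset of $V$ contains a ray.

If $F\subset V$ is finite and nonempty, each component of $\G-F$ contains a
neighbor of $F$, so there are finitely many components. Hence, for finite
sets $F\subset F'$, each infinite component of $\G-F$ contains an infinite
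component of $\G-F'$. The \textit{number of ends} is the supremum, over
finite $F$, of the number of infinite components of $\G-F$. It is at least
one.

\subsection{Groups and computability}

A finitely generated group $G$ comes with a fixed finite generating set, its
word length $|\cdot|$, and its right Cayley graph. Thus $d(g,h)=|g^{-1}h|$,
and left multiplications are graph automorphisms. The ends of $G$ are those
of this graph.

A graph is \textit{highly computable} when its vertices are numbered so that
the finite list of neighbors of a vertex can be computed from its number.
An action is \textit{computable} when $(v,n)\mapsto v\ast n$ is. If $G$ has
decidable word problem, we number its elements by listing all words and
discarding repeated elements. Multiplication and word length are then
computable, and the Cayley graph is highly computable.

\section{Translation-like actions by $\Z$ on locally finite graphs}
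\label{sec:actions}

In this section we prove Theorems \ref{thm:transitive} and
\ref{thm:general}. We begin with the classical way of traversing a finite
piece.

\begin{lemma}[Sekanina \cite{Sek}]\label{lem:finite}
Let $K\subset V$ be finite and connected, and let $r\in K$. Then $K$ can be
listed as a $3$-path that starts at $r$ and ends within distance $1$ of $r$.
\end{lemma}

\begin{proof}
Let $K_1,\dots,K_m$ be the components of $K-\{r\}$, where $m\geq0$, and choose
a neighbor $r_i\in K_i$ of $r$. By induction on $|K|$, there is a list as in
the statement for each pair $(K_i,r_i)$. Write $r$, followed by each of these
lists reversed. Every reversed list starts within distance $2$ of $r$ and
ends at a neighbor of $r$. So all jumps have length at most $3$, and the last
term is within distance $1$ of $r$.
\end{proof}

Next we cut the graph into finite pieces.

\begin{definition}
A set $R\subset V$ is \emph{end-dense} if, for every finite $F\subset V$, it
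meets every infinite component of $\G-F$.
\end{definition}

\begin{lemma}\label{lem:cells}
If $R$ is end-dense, then $V$ can be partitioned into finite connected sets,
each containing exactly one vertex of $R$.
\end{lemma}

\begin{proof}
We choose the sets one at a time. Writing $F$ for the union of those already
chosen, we maintain the condition that \emph{every} component of $\G-F$ meets
$R$. It holds for $F=\emptyset$.

Let $v$ be the first vertex outside $F$, and let $P$ be a shortest path in
$\G-F$ from $v$ to $R$. It contains exactly one vertex of $R$. The next set
$K$ consists of $P$ and all components of $\G-(F\cup P)$ that miss $R$.
There are finitely many of these, and they are finite since $R$ is end-dense.
Each is adjacent to $P$, as otherwise it would be a component of $\G-F$
missing $R$. Thus $K$ is finite and connected, and contains exactly one
vertex of $R$. The remaining components all meet $R$, so the condition is
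maintained. By the choice of $v$, every vertex is eventually used.
\end{proof}

The two lemmas turn rays into orbits.

\begin{proposition}\label{prop:orbits}
Let $\mathcal R$ be a family of pairwise disjoint rays and double rays whose
union $R$ is end-dense. Then $\Z$ has a translation-like action on $\G$ with
$d(v,v\ast1)\leq3$ for all $v$, whose orbits are in bijection with
$\mathcal R$.
\end{proposition}

\begin{proof}
List each member of $\mathcal R$ as a $2$-path indexed by $\Z$. A double ray
already is one, and a ray $r_0,r_1,r_2,\dots$ is folded into
\[
\dots,r_5,r_3,r_1,r_0,r_2,r_4,\dots.
\]
For $r\in R$, let $K_r$ be the set containing $r$ in the partition of Lemma
\ref{lem:cells}. Replace each term $r$ by the list of $K_r$ given by Lemma
\ref{lem:finite}. If $r'$ is the term following $r$, the jump from the end of
the list of $K_r$ to the start $r'$ of the next list has length at most
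$1+d(r,r')\leq3$. We have therefore partitioned $V$ into $3$-paths indexed by
$\Z$, one for each member of $\mathcal R$. Let $v\ast n$ be the vertex $n$
places after $v$ on its $3$-path. This is a free action, and
$d(v,v\ast n)\leq3|n|$.
\end{proof}

It remains to choose $\mathcal R$.

\begin{proof}[Proof of Theorem \ref{thm:transitive}]
$(1)\Rightarrow(2)$. By Proposition \ref{prop:orbits}, it suffices to find an
end-dense ray or double ray. If $\G$ has one end, any ray will do: for finite
$F$, a tail of the ray lies in an infinite component of $\G-F$, and there is
only one.

If $\G$ has two ends, take a finite set $E$ such that $\G-E$ has two infinite
components, and a ray in each. A shortest path between the two rays, together
with their tails from its endpoints, forms a double ray. For finite
$F\supset E$, this double ray meets two different infinite components of
$\G-F$, and there is no third. As it is enough to test end-density on sets
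$F\supset E$, we are done.

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Let $J$ bound the distances $d(v,v\ast1)$, fix a vertex
$o$, and let $F$ be finite. Only finitely many vertices lie within distance
$J$ of $F$, so for some $N$ none of them is of the form $o\ast n$ with
$|n|\geq N$. Each of the sets $\{o\ast n\mid n\geq N\}$ and
$\{o\ast n\mid n\leq-N\}$ then lies in a single component of $\G-F$. Together
they contain all but finitely many vertices, so $\G-F$ has at most two
infinite components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take a maximal family of pairwise disjoint rays. Its union meets every ray,
so it is end-dense by K\H{o}nig's lemma. Apply Proposition \ref{prop:orbits}.
\end{proof}

\section{Computable translation-like actions by $\Z$}\label{sec:computable}

In this section we prove Theorem \ref{thm:computable}. On the way we recover
the effective form of Theorem \ref{thm:transitive}.

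\subsection{Computable transitive actions}

\begin{lemma}\label{lem:ray}
If $\G$ is highly computable and has one end, then it contains a computable
ray whose vertex set is decidable.
\end{lemma}

\begin{proof}
For finite $F$, it is semi-decidable whether $\G-F$ is connected: one searches
for paths in $\G-F$ joining all the neighbors of $F$ that lie outside $F$.
Since $\G$ has one end, every finite set lies in a finite set with connected
complement, obtained by adding the finite components. By searching, we can
therefore compute finite sets $\emptyset=F_0\subset F_1\subset\cdots$ with
union $V$ and with every $\G-F_n$ connected.

Start at any vertex. Before step $n\geq0$ we have a finite path whose only
vertex outside $F_n$ is its last one. In step $n$, prolong it by a shortest
path in $\G-F_n$ to $V\setminus F_{n+1}$, possibly of length zero. The result
is a path whose only vertex outside $F_{n+1}$ is its last one. As the $F_n$
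exhaust $V$, this computes a ray. A vertex of $F_n$ belongs to the ray if and
only if it was visited before step $n$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{CV}}]\label{thm:computable-transitive}
If $\G$ is highly computable and has one or two ends, then the action in
Theorem \ref{thm:transitive}(2) can be chosen computable.
\end{theorem}

\begin{proof}
We first check that the ray or double ray in the proof of Theorem
\ref{thm:transitive} can be taken computable, with decidable vertex set $R$.
For one end this is Lemma \ref{lem:ray}. For two ends, fix $E$ as in that
proof. Each infinite component of $\G-E$ has one end, since otherwise $\G$
would have at least three. Each is also decidable, hence highly computable:
to find the component of $v\notin E$, follow a path from $v$ to $E$ and look
up, in a finite table, the vertex preceding its first visit to $E$. So Lemma
\ref{lem:ray} provides the two rays, and joining them is a finite change.

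Each step in the proof of Lemma \ref{lem:cells} is now effective. The path $P$
is found by breadth-first search. To find the components of $\G-(F\cup P)$
that miss $R$, run a breadth-first search in this graph from each of its
vertices adjacent to $F\cup P$. As $R$ is end-dense, each search either
reaches $R$ or exhausts a finite component. Thus we can compute $K_r$ from
$r$, and then its list from Lemma \ref{lem:finite}. The resulting bijection
$f\colon\Z\to V$ is computable, and so is $v\ast n=f(f^{-1}(v)+n)$.
\end{proof}

\subsection{Groups with more than one end}

The following fact is classical. We include the elementary proof.

\begin{lemma}\label{lem:hopf}
A finitely generated group $G$ with at least two ends has an element $t$ such
that $|t^n|\geq|n|$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
Let $\G$ be the Cayley graph, and take a ball $C$ around $1_G$ such that
$\G-C$ has distinct infinite components $A_1,A_2$. We first find $t\in G$ and
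a component $A$ of $\G-C$ with
\begin{equation}\label{eq:nest}
t(A\cup C)\subset A.
\end{equation}
For $i=1,2$, choose $g_i\in A_i$ so far from $C$ that $g_iC\subset A_i$. The
set $G\setminus A_i$ is connected, as it consists of $C$ and components
adjacent to $C$. Its translate $g_i^{-1}(G\setminus A_i)$ misses $C$, so it
lies in a component $D_i$ of $\G-C$. Taking complements gives
$g_i(G\setminus D_i)\subset A_i$. If $D_i\neq A_i$ for some $i$, then $t=g_i$
and $A=A_i$ satisfy \eqref{eq:nest}. Otherwise
$g_1g_2(A_1\cup C)\subset g_1A_2\subset A_1$, and we take $t=g_1g_2$ and
$A=A_1$.

Every vertex within distance $1$ of $t^{k+1}A$ lies in
$t^{k+1}(A\cup C)\subset t^kA$. Also $t\in A$, by \eqref{eq:nest}. Hence for
$n\geq1$ we have $t^n\in t^{n-1}A$, and all vertices within distance $n-1$ of
$t^n$ lie in $A$. Since $1_G\notin A$, we get $|t^{-n}|=|t^n|\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:computable}]
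If the group has one end, Theorem \ref{thm:computable-transitive} gives a
computable translation-like action with a single orbit. Otherwise take $t$
from Lemma \ref{lem:hopf} and put $g\ast n=gt^n$. This action is computable
and free, and $d(g,g\ast n)=|t^n|$ for all $g$. Two elements $g,h$ share an
orbit if and only if $h=gt^n$ for some $n$ with $|n|\leq|g^{-1}h|$. This
amounts to finitely many instances of the word problem.
\end{proof}

\section{Medvedev degrees of effective subshifts}\label{sec:medvedev}

In this section we prove Theorem \ref{thm:medvedev}. Let $G$ be infinite and
finitely generated, with decidable word problem, and let $B(r)$ be its ball
of radius $r$ around $1_G$.

\subsection{Medvedev degrees and subshifts}

Let $A$ be a finite alphabet. A subset of $A^{\N}$ is $\Pi^0_1$ if its
complement is the union of a computably enumerable family of cylinders. Two
sets of sequences have the same \textit{Medvedev degree} if each is mapped
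into the other by a computable function. The $\Pi^0_1$ degrees are those of
the nonempty $\Pi^0_1$ subsets of $\{0,1\}^{\N}$. Larger alphabets give the
same degrees, since letters can be coded by binary blocks of a fixed length.
These notions pass to $A^G$ through the numbering of $G$.

The group acts on $A^G$ by $(gx)(h)=x(g^{-1}h)$. A \textit{pattern} is a map
from a finite subset of $G$ to $A$. A set of forbidden patterns defines the
\textit{subshift} of all $x$ such that no translate $gx$ extends one of them.
A subshift is \textit{effective} if it is defined by a computably enumerable
set of patterns.

\subsection{Coding on spheres, and the proof of Theorem \ref{thm:medvedev}}

Put $\Sigma=\{0,1\}^2$, and let $\nu(m)$ be the exponent of $2$ in the integer
$m\geq1$. For $a\in\Sigma^{\N}$, define the Toeplitz sequence
$T_a(m)=a_{\nu(m)}$, $m\geq1$.

\begin{lemma}\label{lem:toeplitz}
There is an algorithm which takes $n\in\N$ and a word $w$ of length $2^{n+3}$
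over $\Sigma$, and always returns a letter. This letter is $a_n$ whenever $w$
is a block of consecutive terms of $T_a$ and $a_k\neq a_{k+1}$ for all $k$.
\end{lemma}

\begin{proof}
Split $w$ into two halves by taking alternate letters. Suppose $w$ is a block
of $T_a$, with $a$ as stated. The half coming from odd $m$ is constantly
$a_0$. The other half is a block of $T_{a'}$, where $a'_k=a_{k+1}$. It has at
least four terms, so it contains both $a_1$ and $a_2$ and is not constant. We
can thus tell the halves apart. If $n=0$, return the letter of the constant
half; otherwise repeat with $n-1$ and the other half. On inputs where at some
stage both halves or neither are constant, return a fixed letter.
\end{proof}

Let $A=(\Z/3\Z)\times\Sigma$. Given $p\in\{0,1\}^{\N}$, set
$a_k=(p_k,\,k\bmod2)$, so that $a_k\neq a_{k+1}$, and define $x_p\in A^G$ by
\[
x_p(h)=\bigl(|h|\bmod 3,\ T_a(|h|+1)\bigr).
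\]
The map $p\mapsto x_p$ is computable. The next statement recovers $p$ from
any translate of $x_p$.

\begin{proposition}\label{prop:decode}
There is a map $\Phi\colon A^G\to\{0,1\}^{\N}$ such that $\Phi(x)_n$ is
computable from $n$ and the restriction of $x$ to $B(2^{n+4})$, and
$\Phi(gx_p)=p$ for all $g$ and $p$.
\end{proposition}

\begin{proof}
Put $L=2^{n+3}$. Look in $B(2L)$ for a path with $L$ vertices along which the
first coordinate of $x$ increases by $1$ modulo $3$ at each step. If there is
none, set $\Phi(x)_n=0$. Otherwise take the first such path, apply Lemma
\ref{lem:toeplitz} to the word read along it in the second coordinate, and
let $\Phi(x)_n$ be the first bit of the resulting letter.

Suppose $x=gx_p$, so that
$x(h)=\bigl(d(g,h)\bmod3,\ T_a(d(g,h)+1)\bigr)$. A suitable path exists. If
$|g|\geq L$, take the last $L$ vertices of a geodesic from $g$ to $1_G$. If
$|g|<L$, take a geodesic with $L$ vertices starting at $g$, which exists as
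$G$ is infinite. Now $d(g,\cdot)$ changes by $-1$, $0$ or $1$ along an edge,
so along \emph{any} suitable path it increases by exactly $1$ at each step.
The word read is therefore a block of $T_a$, and $\Phi(x)_n=p_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:medvedev}]
The complement of an effective subshift is the union of all translates of the
cylinders of its forbidden patterns. These can be enumerated, so a nonempty
effective subshift has a $\Pi^0_1$ degree.

Conversely, let $Q\subset\{0,1\}^{\N}$ be nonempty and $\Pi^0_1$. It consists
of the sequences with no prefix in some computably enumerable set $W$ of
words. Define
\[
X=\{x\in A^G\mid \Phi(gx)\in Q\text{ for all }g\in G\}.
\]
This is an effective subshift: for each $n$, forbid the patterns on
$B(2^{n+4})$ for which the computed word $\Phi(x)_0\cdots\Phi(x)_n$ lies in
$W$. The computable map $\Phi$ sends $X$ into $Q$. By Proposition
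\ref{prop:decode}, the computable map $p\mapsto x_p$ sends $Q$ into $X$. Hence
$X$ is nonempty and has the Medvedev degree of $Q$.
\end{proof}

\end{document}
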